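\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\renewcommand{\S}{{\mathcal S}}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\hchi}{\widehat\chi}
\newcommand{\Pl}{\operatorname{Pl}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Ind}{\operatorname{Ind}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Higher Lie characters beyond the regular range}
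\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higher Lie characters, Thrall's problem, Plancherel measure, Tracy--Widom distribution, law of the iterated logarithm}

\begin{document}

\begin{abstract}
Adin, Roichman and Tsilevich proved that several families of higher Lie characters are asymptotically proportional to the regular character. We give an asymptotic formula for the multiplicity of a Plancherel-typical irreducible character which remains valid when proportionality fails. It holds almost surely, and simultaneously for all cycle types except those consisting almost entirely of $2$-cycles. At $\sqrt n$ fixed points there is a phase transition, beyond which the normalized multiplicity is exponentially small in $\sqrt n$ and its logarithm has Tracy--Widom fluctuations. We also determine exactly which sequences of higher Lie characters tend, almost surely, to be regular.
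\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Higher Lie characters and Thrall's problem}

The regular character of $\S_n$ is the sum of the higher Lie characters $\psi^\la$, $\la\vdash n$. Thrall~\cite{Thrall} asked for the multiplicities $\langle\psi^\la,\chi^\nu\rangle$ of the irreducible characters in these summands. Kra\'skiewicz and Weyman~\cite{KW} answered the question when $\la$ has one row. For recent work on two rows see~\cite{HJKY}. This paper concerns the asymptotic form of the problem, introduced by Adin, Roichman and Tsilevich~\cite{ART}.

\subsection{Comparison with the regular character}

Let $f^\nu=\dim\chi^\nu$, and let $z_\la$ be the order of the centralizer of a permutation of cycle type $\la$. The {\em normalized multiplicity}
\[
 W_\la(\nu):=\frac{z_\la}{f^\nu}\,\langle\psi^\la,\chi^\nu\rangle
\]
would be identically $1$ if $\psi^\la$ were proportional to the regular character. A statement holds for {\em Plancherel-typical} $\nu$ if it holds for almost every growing sequence $\nu^{(1)}\subset\nu^{(2)}\subset\cdots$ with respect to the infinite Plancherel measure. We usually write $\nu$ for $\nu^{(n)}$.

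\begin{definition}[\cite{ART}]
Let $\la^{(n)}\vdash n$, where $n$ runs over an infinite set. The sequence $\psi^{\la^{(n)}}$ {\em tends to be regular} if $W_{\la^{(n)}}(\nu^{(n)})\to1$ for Plancherel-typical $\nu$.
\end{definition}

\subsection{Existing asymptotic results}

The characters $\psi^{(n)}$ tend to be regular, by~\cite{KW} and an estimate of Swanson~\cite{Swanson}. The main results of~\cite{ART} are Theorems 1.6 and 1.7 there. The first gives the same conclusion for rectangles $(m^k)$ with $k=o(m)$. The second gives it, in probability, for the cycle type of a uniformly random permutation. The same paper shows that hooks $(n-k,1^k)$ tend to be regular if $k=o(n^{1/4})$ and do not if $k>(2+\ve)\sqrt n$. Its positive results hold for all $\nu$ with $O(\sqrt n)$ rows and columns. Short cycles are handled there by the estimates of Dousse and F\'eray~\cite{DF} for skew dimensions, which give the asymptotics of $f^{\nu/(k)}$ for $k=o(n^{1/4})$.

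\subsection{Main results}

Throughout, $a$ and $b$ are the numbers of parts of $\la\vdash n$ equal to $1$ and to $2$, and
\[
 \al:=\frac a{\sqrt n},\qquad \be:=\frac{2b}n,\qquad \delta:=10^{-4}.
\]
The exponents in this paper have not been optimized. Write $(n)_k=n(n-1)\cdots(n-k+1)$. The diagram $\nu\vdash n$ enters our formula through the numbers
\[
 x_k(\nu):=\frac{(n)_k}{n^{k/2}}\cdot\frac{\chi^\nu(k,1^{n-k})}{f^\nu}\quad(2\le k\le n),
 \qquad
 w_a(\nu):=\frac{a!\,f^{\nu/(a)}}{f^\nu},
\]
where $w_a(\nu)=0$ for $a>\nu_1$. Let $\epsilon_k$ be $1$ for even $k$ and $0$ for odd $k$. For $y=(y_2,\dots,y_n)$ put $\Phi(\al,\be;y):=\prod_{k=2}^n\phi_k$, where
\begin{equation}\label{eq:phi}
 \phi_k:=\frac1{\sqrt{1+\be^k}}\exp\left(\frac{\be^ky_k^2+2c_ky_k-c_k^2}{2k(1+\be^k)}\right),
 \qquad c_k:=\al^k-\epsilon_k\be^{k/2}.
\end{equation}
Finally, let $\Delta_k(\al):=\al^k$ for $\al\le1$ and $\Delta_k(\al):=2-(2-\al)^k$ for $\al\ge1$.

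The first main result places no restriction on the number of fixed points.

\begin{theorem}\label{thm:main}
For Plancherel-typical $\nu$, all sufficiently large $n$, and all $\la\vdash n$ with $\be\le1-n^{-\delta}$,
\[
 \langle\psi^\la,\chi^\nu\rangle
 =\frac{f^\nu}{z_\la}\;w_a(\nu)\;\Phi\bigl(0,\be;\,x(\nu)-\Delta(\al)\bigr)\,\bigl(1+O(n^{-1/25})\bigr).
\]
Moreover,
\begin{enumerate}
\item[\rm(a)] $w_a(\nu)=\Phi(\al,0;x(\nu))\,(1+O(n^{-1/25}))$ if $\al\le1-n^{-\delta}$;
\item[\rm(b)] $w_a(\nu)=n^{O(1)}$ if $a\le\nu_1/2$;
\item[\rm(c)] $w_a(\nu)=\dfrac{a!}{(\nu_1-a)!}\,n^{\nu_1/2-a+O(1)}$ if $\nu_1/2\le a\le\nu_1$.
\end{enumerate}
The implied constants are absolute, and the bounds in {\rm(b)} and {\rm(c)} are two-sided.
\end{theorem}

There are therefore three phases. Let $\xi_2,\xi_3,\dots$ be independent standard normal variables.

\begin{corollary}\label{cor:phases}
Suppose that $\al\to\al_0$ and $\be\to\be_0<1$, and let $\nu$ be Plancherel distributed.
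\begin{enumerate}
\item[\rm(a)] If $\al_0<1$, then $W_\la(\nu)$ converges in distribution to $\prod_{k\ge2}\phi_k$, evaluated at $\al_0$, $\be_0$ and $y_k=\sqrt k\,\xi_k$.
\item[\rm(b)] If $1<\al_0<2$, put $I(\al):=-\int_1^\al\ln(t(2-t))\,dt>0$. Then
\[
 \frac{\ln W_\la(\nu)+I(\al)\sqrt n}{n^{1/6}\,|\ln(2-\al_0)|}
\]
converges in distribution to the GUE Tracy--Widom law.
\item[\rm(c)] If $\al_0>2$, then almost surely $W_\la(\nu)=0$ for all large $n$.
\end{enumerate}
\end{corollary}

The passage from (a) to (b) resembles the one found by Baik and Lee~\cite{BL} for the free energy of the spherical Sherrington--Kirkpatrick model. Part (c) is the observation behind \cite[Proposition 9.4]{ART}.

The second main result applies to every sequence of diagrams.

\begin{theorem}\label{thm:criterion}
Let $T_j$ be the maximum of $(a^2+b)/n$ over the diagrams $\la^{(n)}$ with $2^j\le n<2^{j+1}$, or $0$ if there are none. Then $\psi^{\la^{(n)}}$ tends to be regular if and only if
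\begin{equation}\label{eq:test}
 \sum_{j\,:\,T_j>0}\exp(-\ve/T_j^2)<\infty\qquad\text{for every }\ve>0.
\end{equation}
\end{theorem}

Condition \eqref{eq:test} holds if $(a^2+b)\sqrt{\ln\ln n}/n\to0$. For a sequence defined for all $n$, it fails if this quantity is bounded away from $0$. This answers Problems 9.2 and 9.3 of~\cite{ART}.

\begin{corollary}
A sequence of rectangles $(m^k)$ tends to be regular if and only if eventually $m\ge3$, whatever the heights $k$ are. The hooks $(n-k,1^k)$ tend to be regular if $k=o(\sqrt n/(\ln\ln n)^{1/4})$. They do not if $k\ge\ve\sqrt n/(\ln\ln n)^{1/4}$ for some $\ve>0$ and all large integers $n$.
\end{corollary}

The almost sure form of \cite[Theorem 1.7]{ART}, conjectured there, also follows; see Corollary~\ref{cor:virtual}.

\begin{remark}\label{rem:inv}
Theorem~\ref{thm:main} says nothing about cycle types with fewer than $n^{1-\delta}$ points outside $2$-cycles. Some restriction of this kind is necessary. For $\la=(2^b1^a)$ the multiplicity vanishes unless $\nu$ has exactly $a$ odd columns~\cite{IRS}, whereas our formula is positive for all $a\le\nu_1$.
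\end{remark}

Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:schur} we show that a typical Schur function is close to a Gaussian function of the power sums. This gives the multiplicities for $\al<1$ in Section~\ref{sec:sub}. For $\al>1$ the character sum has exponential cancellation, so we remove the fixed points by the Pieri rule instead. Section~\ref{sec:strip} studies the resulting random diagram. Theorems~\ref{thm:main} and~\ref{thm:criterion} are proved in Sections~\ref{sec:main} and~\ref{sec:criterion}. Sections~\ref{sec:var} and~\ref{sec:questions} contain variations and questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We assume that $n$ is large and put $\ga:=\sqrt n$. The letter $C$ denotes absolute constants, which may change from line to line. We fix an integer $L$ with $n^\delta\le L\le3n^\delta$ and put
\[
 B:=L^4,\qquad K:=L^6=O(n^{0.0006}).
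\]
A partition is {\em reduced} if it has no part $1$; the letter $\rho$ always denotes a reduced partition. For any partition $\si$, let $m_k(\si)$ be the number of parts equal to $k$, and let $\ell(\si)$ be the number of parts {\em larger than} $1$. The {\em reduced type} of a permutation $g$ lists its nontrivial cycle lengths, and $s(g)$ is the number of points that $g$ moves. For reduced $\rho,\si$ and $\eta>0$,
\begin{equation}\label{eq:z}
 z_{\rho\cup\si}\le z_\rho\,(|\rho|+|\si|)^{\ell(\si)},\qquad
 z_{\rho\cup\si}\le z_\rho z_\si(1+\eta)^{\ell(\rho)}(1+\eta^{-1})^{\ell(\si)}.
\end{equation}
The first inequality follows by adding parts one at a time, and the second from the binomial theorem. The number of partitions of $s$ is at most $e^{3\sqrt s}$. Symmetric functions are written as in~\cite{Macdonald}; in particular, $p_k^\perp=k\,\partial/\partial p_k$.

\subsection{Higher Lie characters}

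Write $\la=(1^a2^b)\cup\mu$ and $r:=|\mu|=n-a-2b$. The centralizer of a permutation of type $\la$ is
\[
 Z_\la=\prod_i\S_{m_i(\la)}[\bbz_i]=\S_a\times\S_b[\bbz_2]\times Z_\mu .
\]
Let $\zeta$ be its linear character which is trivial on each $\S_{m_i(\la)}$ and equals a fixed primitive character on each copy of $\bbz_i$. Then $\psi^\la=\Ind_{Z_\la}^{\S_n}\zeta$. With $\hchi^\nu:=\chi^\nu/f^\nu$, Frobenius reciprocity gives
\begin{equation}\label{eq:W}
 W_\la(\nu)=\sum_{g\in Z_\la}\zeta(g)\hchi^\nu(g),\qquad w_a(\nu)=\sum_{g\in\S_a}\hchi^\nu(g).
\end{equation}

\subsection{The Plancherel measure}

The infinite Plancherel measure is the law of the Markov chain which adds a cell to $\nu\vdash n$, producing $\kappa$ with probability $f^\kappa/((n+1)f^\nu)$. Its marginals are $\Pl(\nu)=(f^\nu)^2/|\nu|!$. For $\nu\vdash n$ and any partition $\si$ put
\[
 \Sigma_\si(\nu):=(n)_{|\si|}\,\hchi^\nu(\si\cup1^{n-|\si|}),\qquad
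 x_\si(\nu):=\ga^{-|\si|-m_1(\si)}\,\Sigma_\si(\nu),
\]
both being $0$ if $|\si|>n$. This extends the definition of $x_k$. Note that $x_{\rho\cup1^m}$ is $x_\rho$ times a number in $[0,1]$ which does not depend on $\nu$.

The conjugacy class $C_g$ of a permutation of reduced type $\rho$ has $(n)_{|\rho|}/z_\rho$ elements. By column orthogonality,
\begin{equation}\label{eq:orth}
 \E\,\hchi^\nu(g)\hchi^\nu(g')=
 \begin{cases}1/|C_g|,&g'\in C_g,\\0,&\text{otherwise}.\end{cases}
\end{equation}
Hence $\E W_\la=\E w_a=1$ and $\E x_k^2\le k$. Moreover, the quantity
\[
 \Theta(\nu):=\max_{g\in\S_n}|C_g|^{1/2}\,|\hchi^\nu(g)|\,e^{-2\sqrt{s(g)}}
\]
satisfies $\E\Theta^2\le\sum_se^{-\sqrt s}\le C$, and
\begin{equation}\label{eq:apriori}
 |x_{\rho\cup1^m}(\nu)|\le\Theta(\nu)\sqrt{z_\rho}\;e^{2\sqrt{|\rho|}} .
\end{equation}

\begin{definition}
A diagram $\nu$ is {\em tame} if $\Theta(\nu)\le e^B$.
\end{definition}

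A Plancherel diagram fails to be tame with probability at most $Ce^{-2B}$. By the Borel--Cantelli lemma, Plancherel-typical diagrams are eventually tame.

\subsection{Quoted results}

\begin{theorem}\label{thm:limits}
Let $\nu\vdash n$ be Plancherel distributed.
\begin{enumerate}
\item[\rm(a)] {\rm(Kerov~\cite{Kerov}; see~\cite{IO})} The finite-dimensional distributions of $(x_k(\nu))_{k\ge2}$ converge to those of $(\sqrt k\,\xi_k)_{k\ge2}$.
\item[\rm(b)] {\rm(Baik--Deift--Johansson~\cite{BDJ})} The variable $(\nu_1-2\sqrt n)/n^{1/6}$ converges in distribution to the GUE Tracy--Widom law.
\end{enumerate}
\end{theorem}

For a straight or skew shape $\kappa$ put $[\kappa]:=\ga^{|\kappa|}f^\kappa/|\kappa|!$. This is the value of $s_\kappa$ at $p_1=\ga$, $p_2=p_3=\dots=0$. The weights $e^{-n}[\kappa]^2$ form a probability measure on the set of all partitions, the poissonized Plancherel measure.

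\begin{theorem}[{Borodin--Okounkov--Olshanski \cite[Theorem 2, Proposition 2.9]{BOO}}]\label{thm:BOO}
Under this measure, the probability that $l-1\in\{\kappa_i-i:i\ge1\}$ is $\sum_{j\ge l}J_j(2\ga)^2$, where $\sum_{j\in\bbz}J_j(2\ga)z^j=e^{\ga(z-1/z)}$.
\end{theorem}

\begin{theorem}[{Lam--Postnikov--Pylyavskyy, a case of \cite[Theorem 4]{LPP}}]\label{thm:LPP}
For $0<a<\nu_1$, the function $s_{\nu/(a)}^2-s_{\nu/(a-1)}s_{\nu/(a+1)}$ is Schur-nonnegative.
\end{theorem}

\begin{theorem}[{Strassen, a case of \cite[Theorem 4.4]{Strassen}}]\label{thm:Strassen}
Let $Y_n$ be square integrable martingale differences, let $\E_n$ denote expectation given $Y_1,\dots,Y_{n-1}$, and put $V_n=\sum_{i\le n}\E_iY_i^2$, with $V_1>0$. Suppose that, almost surely, $V_n\to\infty$ and $\sum_nV_n^{-3/5}\,\E_n[Y_n^2;\,Y_n^2>V_n^{3/5}]<\infty$. Then, on a suitable probability space, there is a standard Brownian motion $\mathsf B$ with $Y_1+\dots+Y_n=\mathsf B(V_n)+o(V_n^{2/5}\ln V_n)$ almost surely.
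\end{theorem}

\section{Schur functions near the Plancherel specialization}\label{sec:schur}

Fix $\nu\vdash n$. For complex $t=(t_2,t_3,\dots)$ put $t_\rho=\prod_it_{\rho_i}$, and for any partition $\si$ define
\[
 F_\si(t):=\sum_\rho\frac{t_\rho}{z_\rho}\,x_{\rho\cup\si}
 =\frac{\ga^{-m_1(\si)}}{[\nu]}\;p_\si^\perp s_\nu\Big|_{p_1=\ga,\ p_j=t_j\ (j\ge2)} .
\]
Write $F=F_\emptyset$. Euler's identity for homogeneous functions gives
\begin{equation}\label{eq:euler}
 F_{\si\cup1}=\Bigl(1-\frac{|\si|}n\Bigr)F_\si-\frac1n\sum_{j\ge2}t_jF_{\si\cup j}.
\end{equation}

For fixed $\rho$, the variable $x_\rho$ is known to be asymptotically a product of Hermite polynomials in the $x_k$; see~\cite{Hora,IO}. We need the corresponding statement for generating functions, with a small {\em relative} error on a growing domain.

\begin{proposition}\label{prop:gauss}
Let $\nu$ be tame. If $t_j=0$ for $j>K$ and $|t_j|\le K^3$ for all $j$, then
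\[
 F(t)=G(t)\bigl(1+O(n^{-1/4})\bigr),\qquad\text{where}\quad G(t):=\exp\sum_{k=2}^K\frac{t_kx_k-t_k^2/2}k .
\]
\end{proposition}

The proof rests on a recursion coming from the $k$-cycle analogue of the cut-and-join operator~\cite{GJ}.

\begin{lemma}\label{lem:rec}
Let $0\le J\le S$. Suppose that $t_j=0$ for $j>J$ and $|t_j|\le S$ for all $j$. If $\si$ is reduced, $k\ge2$ and $|\si|+k\le S\le n$, then
\[
 x_kF_\si=F_{\si\cup k}+t_kF_{\si\cup1^k}+km_k(\si)F_{(\si\setminus k)\cup1^k}+\sum_{d=1}^kR_d .
\]
Here $R_d$ is a linear combination of the $F_{\si'}$ with $\ell(\si')\le\ell(\si)+d$ and $|\si'|\le|\si|+k+dJ$. The absolute values of its coefficients add up to at most $(2S^4/\ga)^d$.
\end{lemma}

\begin{proof}
Let $\mathsf c=(1\,2\cdots k)$. The sum of the cycles $(v_1\cdots v_k)$, over all $(n)_k$ sequences of distinct points, acts in the representation $\nu$ as the scalar $\Sigma_k$. Hence
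\[
 \Sigma_k\,s_\nu=\frac1{(n-k)!}\sum_{g\in\S_n}\chi^\nu(\mathsf cg)\,p_{\operatorname{type}(g)} .
\]
For $i\le k$, let $l_i\ge1$ be minimal with $\varphi(i):=g^{l_i}(i)\le k$. Then $\varphi\in\S_k$, and replacing $g$ by $\mathsf cg$ replaces $(\varphi,l)$ by $(\mathsf c\varphi,l)$. Let $\pi$ and $\pi'$ list the sums of the $l_i$ over the cycles of $\varphi$ and of $\mathsf c\varphi$. The intermediate points $g^j(i)$, $0<j<l_i$, can be chosen in $(n-k)_{|\pi|-k}$ ways. Summing over these choices and over the remaining cycles of $g$, we get
\begin{equation}\label{eq:cutjoin}
 \Sigma_k\,s_\nu=\sum_{\varphi\in\S_k}\ \sum_{l_1,\dots,l_k\ge1}p_\pi\,p_{\pi'}^\perp s_\nu .
\end{equation}
Apply $p_\si^\perp$ to \eqref{eq:cutjoin}, specialize, and divide by $\ga^k[\nu]$.

Call $i$ {\em plain} if $l_i=1$ and $\varphi(i)\in\{i,i-1\}$ modulo $k$. Let $d$ be the number of indices which are not plain, so that $m_1(\pi)+m_1(\pi')=k-d$. If $d=0$, then $\varphi$ is the identity or $\mathsf c^{-1}$. These two terms give the first three summands in the statement.

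Let $d\ge1$. Along a maximal run of plain indices we have $\varphi(i)=i-1$ up to some place, and $\varphi(i)=i$ afterwards. The skipped value is the image of an index which is not plain. So $\varphi$ is determined by its restriction to these $d$ indices, and there are at most $k^{2d}$ possibilities for this restriction. A cycle of $\varphi$ or $\mathsf c\varphi$ consisting of plain indices is a fixed point, so $\ell(\pi),\ell(\pi')\le d$.

By the Leibniz rule, each factor $p_j$ of $p_\pi$ with $j\ge2$ either becomes $t_j$ or is cancelled by a part $j$ of $\si$. This contributes at most $|t_j|+jm_j(\si)\le2S$, and contributes $0$ if $j>S$. Thus at most $S^d$ sequences $l$ matter. Each resulting $\si'$ consists of $\pi'$ and the unused parts of $\si$. Since $|\pi|=|\pi'|$, it satisfies the stated bounds. The remaining power of $\ga$ is $\ga^{m_1(\pi)+m_1(\pi')-k}=\ga^{-d}$.
\end{proof}

\begin{lemma}\label{lem:xk}
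If $\nu$ is tame and $2\le k\le K^{10}$, then $|x_k|\le14\max(k,B)$.
\end{lemma}

\begin{proof}
Put $H=\max(k,B)$ and $S=10H^2$. Choose $\si$ with $|\si|\le S$ maximizing $|x_\si|(4H)^{-\ell(\si)}e^{-|\si|/H}$. This ratio equals $1$ for the empty partition. By \eqref{eq:z} and \eqref{eq:apriori}, it is less than $1$ if $|\si|>9H^2$. So $|\si|\le9H^2$. Also $\si$ is reduced, since deleting a part $1$ increases the ratio. Lemma~\ref{lem:rec}, with $t=0$ and $J=0$, now gives
\[
 |x_k||x_\si|\le|x_\si|\Bigl(4eH+\frac{9H^2}{4H}+e\sum_{d\ge1}(8HS^4/\ga)^d\Bigr)\le14H|x_\si|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Put $S=K^{10}$ and
\[
 \om(\si):=K^{11\ell(\si)}e^{|\si|/K},\qquad M:=\max_{|\si|\le2KS}|F_\si(t)|/\om(\si).
\]
We claim that
\begin{equation}\label{eq:max}
 M\le|F(t)|+e^{-K^8}.
\end{equation}

First let $S<|\si|\le2KS$. If $t_\rho\ne0$, then $2\sqrt{|\rho|}\le K+\ell(\rho)$. Use \eqref{eq:apriori}, then \eqref{eq:z} with $\eta=1$, and then the Cauchy--Schwarz bound $\sum_my^m/\sqrt{m!}\le\sqrt2\,e^{y^2}$. This gives
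\[
 |F_\si|\le(2|\si|)^{\ell(\si)/2}\,e^{2K+2\sqrt{|\si|}}\Bigl(\sum_{m\ge0}\frac{(4K^3)^m}{\sqrt{m!}}\Bigr)^K
 \le K^{11\ell(\si)}e^{17K^7}\le e^{-K^8}\om(\si).
\]
Next consider a nonempty partition of size at most $S$. If it has the form $\si\cup1$, then \eqref{eq:euler} gives
\[
 |F_{\si\cup1}|\le e^{-1/K}(1+eK^{15}/n)\,M\,\om(\si\cup1).
\]
Otherwise it is $\si\cup k$ with $\si$ reduced and $k\ge2$. Lemma~\ref{lem:rec}, with $J=K$, and Lemma~\ref{lem:xk} give
\[
 |F_{\si\cup k}|\le K^{-11}\bigl(14S+K^3+S+O(K^{51}/\ga)\bigr)\,M\,\om(\si\cup k).
\]
In both cases the factor in front of $M$ is less than $1$. So if $M>0$, the maximum is not attained at such a partition. This proves \eqref{eq:max}.

Now let $2\le k\le K$. By \eqref{eq:euler}, $F_{1^k}=F+O(K^{16}M/n)$. Lemma~\ref{lem:rec} with $\si=\emptyset$ therefore yields
\[
 k\,\frac{\partial F}{\partial t_k}=F_{(k)}=(x_k-t_k)F+O(n^{-1/3}M).
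\]
By Lemma~\ref{lem:xk}, $|G|\ge e^{-K^7}$. Hence $\partial(F/G)/\partial t_k=O(n^{-1/3})(|F/G|+1)$ on the whole polydisc. Since $F(0)=G(0)=1$, Gronwall's inequality on the segment from $0$ to $t$ gives $F/G=1+O(K^4n^{-1/3})$.
\end{proof}

\section{Subcritical diagrams}\label{sec:sub}

Call $\la\vdash n$ {\em subcritical} if $\al\le1-1/L$ and $r\ge n/L$. In that case also $\be\le1-1/L$.

\begin{theorem}\label{thm:sub}
If $\la$ is subcritical and $\nu$ is tame, then
\[
 W_\la(\nu)=\Phi(\al,\be;x(\nu))\bigl(1+O(n^{-1/6})\bigr).
\]
The same holds if the factors $\phi_k$ with $k>K$ are omitted from $\Phi$.
\end{theorem}

We first rewrite \eqref{eq:W}. For complex $u,v$ put
\[
 t_k(u,v):=u^k+v^k(\sqrt k\,\xi_k-\epsilon_k),\qquad q_\rho(u,v):=\E\,t_\rho(u,v)/z_\rho .
\]
The polynomial $q_\rho$ is homogeneous of degree $|\rho|$ and even in $v$. Since $\sum_\rho q_\rho p_\rho=\E\exp\sum_{k\ge2}t_kp_k/k$, we have
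\[
 \sum_{a,b}u^av^{2b}\,h_a\,h_b[e_2]
 =\exp\sum_{k\ge1}\Bigl(\frac{u^kp_k}k+\frac{v^{2k}(p_k^2-p_{2k})}{2k}\Bigr)
 =e^{up_1+v^2p_1^2/2}\sum_\rho q_\rho\,p_\rho .
\]
Let $\mathcal L$ be the linear functional with $\mathcal L(u^iv^{2j})=(a)_i\,2^j(b)_j$. Comparing coefficients shows that $\mathcal Lq_\rho$ is the sum of $\zeta$ over the elements of $\S_a\times\S_b[\bbz_2]$ of reduced type $\rho$. Let $\si(h)$ be the reduced type of $h\in Z_\mu$. Suppressing fixed points in the argument of $\hchi^\nu$, we obtain
\begin{equation}\label{eq:expand}
 W_\la(\nu)=\sum_{h\in Z_\mu}\sum_\rho\zeta(h)\,(\mathcal Lq_\rho)\,\hchi^\nu(\rho\cup\si(h)).
\end{equation}

From $\E|\xi_k|^m\le\sqrt{m!}$ and the binomial theorem, $\E(|\xi_k|+c)^m\le\sqrt{m!}\,e^{c\sqrt m}$ for $c\ge0$. By Cauchy--Schwarz, $\sum_{k\ge2}\sqrt{m_k(\rho)/k}\le\sqrt{|\rho|}$. Hence
\begin{equation}\label{eq:q}
 \frac1{z_\rho}\,\E\prod_k(\sqrt k\,|\xi_k|+2)^{m_k(\rho)}\le\frac{e^{2\sqrt{|\rho|}}}{\sqrt{z_\rho}} .
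\end{equation}
In particular, this bounds the sum of the absolute values of the coefficients of $q_\rho$.

\begin{lemma}\label{lem:long}
For $1\le s\le r$,
\[
 \sum_{h\in Z_\mu,\ s(h)=s}\sqrt{z_{\si(h)}/(r)_s}\le(9r^{-1/12})^s .
\]
\end{lemma}

\begin{proof}
An element $h$ permutes the cycles of the permutation that it centralizes. A {\em piece of type $(i,j)$} is a restriction of $h$, other than the identity, to an orbit consisting of $j$ cycles of length $i\ge3$. There are at most $r^j$ possible pieces of this type. Each moves $ij$ points and has at most $\ell_{ij}$ cycles, where $\ell_{i1}=i/2$ and $\ell_{ij}=i$ for $j\ge2$. We have
\[
 r^{j-ij/2}s^{\ell_{ij}/2-1}\le r^{-ij/12}.
\]
Indeed, the left side is at most $r^{-(i-2)(j-1)/2}$ for $j\ge2$, and at most $r^{-i/6}$ for $j=1$. Now use $z_\si\le s^{\ell(\si)}$ and $(r)_s\ge(r/e)^s$, and sum over the numbers $n_{ij}$ of pieces, subject to $\sum ij\,n_{ij}=s$. The sum in the lemma is at most
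\[
 e^{s/2}r^{-s/12}\sum_{(n_{ij})}\prod_{i,j}\frac{s^{n_{ij}}}{n_{ij}!}
 \le e^{s/2}r^{-s/12}\,2^s\exp\Bigl(s\sum_{i\ge3,\,j\ge1}2^{-ij}\Bigr)\le(9r^{-1/12})^s. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\la$ be subcritical, let $\nu\vdash n$ be arbitrary, and let $D\ge L^3$. The absolute values of the terms of \eqref{eq:expand} with $|\rho|+s(h)>D$ add up to at most $\Theta(\nu)e^{-D/(5L)}$.
\end{lemma}

\begin{proof}
Put $\si=\si(h)$ and $s=|\rho|+|\si|$, so that $|\hchi^\nu(\rho\cup\si)|\le\Theta\,e^{2\sqrt s}\sqrt{z_{\rho\cup\si}/(n)_s}$. Only the monomials $u^iv^{2j}$ of $q_\rho$ with $i\le a$ and $j\le b$ contribute. For them, $(n)_s\ge(n)_i(n-a)_{2j}(r)_{|\si|}$ and
\[
 \frac{(a)_i}{\sqrt{(n)_i}}\cdot\frac{2^j(b)_j}{\sqrt{(n-a)_{2j}}}\le\al^i\Bigl(\frac{2b}{n-a-1}\Bigr)^j\le e^{-|\rho|/(3L)}.
\]
By \eqref{eq:q} and by \eqref{eq:z} with $\eta=1/(3L)$, the term indexed by $(h,\rho)$ is at most
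\[
 \Theta\,e^{4\sqrt s-|\rho|/(4L)}(4L)^{|\si|/2}\sqrt{z_\si/(r)_{|\si|}}
\]
in absolute value. By Lemma~\ref{lem:long}, the terms with a given $s$ contribute at most $\Theta\,e^{7\sqrt s-s/(4L)}$. It remains to sum over $s>D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
We have $|c_k|,\be^{k/2}\le e^{-k/(2L)}$. So by \eqref{eq:apriori},
\begin{equation}\label{eq:high}
 \prod_{k>K}\phi_k=1+O(e^{-L^5/3}).
\end{equation}
Put $t^0=t(\al,\sqrt\be)$. The variable $t_k^0$ is normal, with mean $c_k$ and variance $k\be^k$. A Gaussian integration gives
\[
 \Phi_K:=\prod_{k=2}^K\phi_k=\E\,G(t^0).
\]
By Jensen's inequality and Lemma~\ref{lem:xk}, $\Phi_K\ge e^{-CB\ln L}$. Additive errors $O(e^{-L^5/6})$ are therefore negligible.

By Lemma~\ref{lem:tail} with $D=K$, we may restrict \eqref{eq:expand} to $s(h)\le K$ and $\rho\in\mathcal R$, where $\mathcal R$ is the set of reduced partitions with parts at most $K$ and size at most $K^2$. At most $n^K$ elements $h$ remain. For $\si=\si(h)$ put
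\[
 A_\si:=\sum_{\rho\in\mathcal R}(\mathcal Lq_\rho)\,\hchi^\nu(\rho\cup\si).
\]

We first replace the falling factorials by powers, using
\[
 (m)_j=\frac{m!}{2\pi i}\oint_{|z|=m}z^j\,\frac{e^z\,dz}{z^{m+1}},\qquad
 \frac1{(n)_s}=\int_0^\infty y^{-s}\,\frac{y^ne^{-y}}{n!}\,dy .
\]
The complex measure in the first formula has total mass $1$. Its density with respect to arc length is $O(m^{-1/2})e^{-|z-m|^2/(2m)}$, so its total variation is bounded. For $m=0$ we use the unit mass at $0$. Take variables $z$ and $z'$ for $m=a$ and $m=b$. Integrating against the product of the three measures, we have
\begin{equation}\label{eq:A}
 A_\si=\int\Bigl(\frac\ga y\Bigr)^{|\si|}\sum_{\rho\in\mathcal R}q_\rho(u,v)\,x_{\rho\cup\si},
 \qquad u=\frac{\ga z}y,\quad v=\frac{\ga\sqrt{2z'}}y,
\end{equation}
with the principal square root.

The complement of the region $|z-a|\le n^{0.3}$, $|z'-b|\le n^{0.6}$, $|y-n|\le n^{0.6}$ has total variation $O(\exp(-n^{0.1}/3))$. The integrand is at most $n^{CK^2}(1+y^{-2K^2})$. By Cauchy--Schwarz, the complement contributes $O(\exp(-n^{0.1}/7))$, which is negligible even after summation over $h$. Inside the region,
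\[
 u=\al+O(n^{-1/5}),\qquad v=\sqrt\be+O(n^{-1/5}),\qquad |u|,|v|\le e^{-1/(3L)}.
\]

Fix such $u,v$. Let $t_k=t_k(u,v)$ for $k\le K$ and $t_k=0$ for $k>K$. By \eqref{eq:z}, \eqref{eq:apriori} and \eqref{eq:q},
\[
 \E\,|t_\rho\,x_{\rho\cup\si}|/z_\rho\le n^Ke^{4\sqrt{|\rho|}-|\rho|/(3L)} .
\]
Let $\mathcal E$ be the event that $|\xi_k|\le K^2$ for all $k\le K$. The indicator of its complement is at most $e^{-K^3/2}\exp\sum_{k\le K}\xi_k^2/(2K)$. The last exponential changes the variance of each $\xi_k$ to $K/(K-1)$ and has expectation at most $2$. So restricting the expectation above to the complement of $\mathcal E$ multiplies the bound by at most $2e^{-K^3/2+|\rho|/K}$. Consequently,
\begin{equation}\label{eq:B}
 \sum_{\rho\in\mathcal R}q_\rho(u,v)\,x_{\rho\cup\si}=\E[F_\si(t);\mathcal E]+O(e^{-K^2/(4L)}).
\end{equation}
This error is again negligible after summation over $h$.

On $\mathcal E$ we have $|t_k|\le K^3/2$ and $t_k-t_k^0=O(K^4n^{-1/5})$ for $k\le K$. The partial derivatives of $\ln G$ are $O(K^3)$ on the polydisc of Proposition~\ref{prop:gauss}. That proposition therefore gives $F(t)=G(t^0)(1+O(n^{-1/6}))$. It also gives $|F|\le CG(t^0)$ on the polydisc of radius $K^{-4}$ about $t$. By Cauchy's estimates,
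\[
 |F_\si(t)|\le Cz_\si K^{4\ell(\si)}G(t^0)\le CK^{3|\si|}G(t^0).
\]
Finally, $G(t^0)\le\exp\sum_{k\le K}x_k^2/(2k)\le e^{CK^3}$, and $\mathcal E$ fails with probability at most $2Ke^{-K^4/2}$. So $\E[G(t^0);\mathcal E]$ differs negligibly from $\Phi_K$.

Substituting in \eqref{eq:B} and \eqref{eq:A} gives $A_\emptyset=\Phi_K(1+O(n^{-1/6}))$. By Lemma~\ref{lem:long}, at most $(9\ga r^{-1/12})^s$ elements $h$ move exactly $s$ points. Every $h\ne e$ moves at least three. Their total contribution is thus at most
\[
 C\Phi_K\sum_{s\ge3}(18K^3r^{-1/12})^s=O(n^{-1/6})\,\Phi_K. \qedhere
\]
\end{proof}

\section{Removing a horizontal strip}\label{sec:strip}

\subsection{Skew dimensions}

For $\nu\vdash n$ and $0\le a\le\nu_1$ put
\begin{equation}\label{eq:u}
 u_a:=\frac{[\nu/(a)]}{[\nu]}=w_a(\nu)\cdot\frac{\ga^a}{a!}\cdot\frac{(n)_a}{n^a}.
\end{equation}
The last factor is bounded away from $0$ for $a\le3\ga$. The next theorem shows that $u_a$ is roughly symmetric under $a\mapsto\nu_1-a$. It implies parts (b) and (c) of Theorem~\ref{thm:main}.

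\begin{theorem}\label{thm:skew}
For Plancherel-typical $\nu$ and all large $n$,
\[
 -Cn^{1/4}\sqrt{\ln n}\le\nu_1-2\ga\le n^{1/4}.
\]
Moreover, for all $0\le a\le\nu_1$,
\[
 n^{-C}\,\frac{\ga^m}{m!}\le u_a\le n^C\,\frac{\ga^m}{m!},\qquad\text{where }m=\min(a,\nu_1-a).
\]
\end{theorem}

Let $\nu^-$ be $\nu$ without its first row. For $0\le c\le\nu_1$ put
\begin{equation}\label{eq:pi}
 \pi_c:=\frac{c!}{\ga^c}\cdot\frac{u_{\nu_1-c}}{u_{\nu_1}}=\frac{f^{\nu/(\nu_1-c)}}{\binom{n-\nu_1+c}c\,f^{\nu^-}},
\end{equation}
and put $\pi_c=0$ for $c>\nu_1$.

\begin{lemma}\label{lem:pi}
For every $\nu$ we have $1=\pi_0\ge\pi_1\ge\pi_2\ge\cdots$.
\end{lemma}

\begin{proof}
Fill $\nu^-$ with independent uniform numbers from $[0,1]$, conditioned to increase along rows and columns. Put $c$ further independent uniform numbers, in increasing order, in the last $c$ cells of the first row of $\nu$. Then $\pi_c$ is the probability that the columns still increase. Adding one more number cannot decrease the entry of an occupied cell in the first row, so a violation persists.
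\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
Put $\mathcal J_l:=\inf_{y\ge1}y^{-l}e^{\ga(y-1/y)}$. Theorem~\ref{thm:BOO} and Parseval's identity on the circle $|z|=y$ give $\sum_{\kappa_1=l}e^{-n}[\kappa]^2\le\mathcal J_l^2$. By Stirling's formula, $\Pl(\nu)\le3\ga e^{-n}[\nu]^2$. Taking $\ln y=n^{-1/8}$, we get
\begin{equation}\label{eq:row}
 \Prob(\nu_1>2\ga+n^{1/4})\le Cn\exp(-n^{1/8}).
\end{equation}
The same two inequalities give
\[
 \E\Bigl[\frac{[(l)\cup\nu]^2}{[\nu]^2};\ \nu_1\le l\Bigr]\le3\ga\mathcal J_l^2 .
\]
Also $\E u_{\nu_1}^2\le3\ga\sum_{\nu\vdash n}e^{-n}[\nu^-]^2\le3\ga$, since $\nu^-$ determines $\nu\vdash n$. Recall that $\E w_a=1$. By Markov's inequality and the Borel--Cantelli lemma, almost surely for all large $n$,
\begin{equation}\label{eq:upper}
 \nu_1\le2\ga+n^{1/4},\qquad \max_aw_a\le n^3,\qquad u_{\nu_1}\le n,\qquad
 \frac{[(l)\cup\nu]}{[\nu]}\le nl\mathcal J_l\quad(l\ge\nu_1).
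\end{equation}
The rest of the proof is deterministic. The upper bound on $u_a$ follows from \eqref{eq:u}, \eqref{eq:upper} and Lemma~\ref{lem:pi}.

For the lower bound, put $U(z)=\sum_au_az^a$. By the Pieri rule, $[\nu]\ga^c/c!=\sum_\kappa[\kappa]$, where $\kappa/\nu$ runs over horizontal strips of size $c$. Each such $\kappa$ is $(l)\cup\tau$, where $l\ge\nu_1$ and $\nu/\tau$ is a horizontal strip of size $a=l-c$. Since $\tau'_j\ge\nu'_j-1$, the hook length formula gives
\[
 \frac{[(l)\cup\tau]}{[\tau]}=\frac{[(l)\cup\nu]}{[\nu]}\prod_{j=1}^l\frac{l-j+1+\nu_j'}{l-j+1+\tau_j'}\le(l+1)\,nl\mathcal J_l .
\]
For $1\le y\le n$ take $c=\lceil\ga y\rceil$. Then $l\le n^2$, and
\[
 n^{-C}e^{\ga y}\le\frac{(\ga y)^c}{c!}\le n^Ce^{\ga(y-1/y)}\,U(1/y).
\]
Together with the trivial bound $U(z)\ge1$ for $z<1/n$, this shows that
\begin{equation}\label{eq:U1}
 U(z)\ge n^{-C}e^{\ga z}\qquad(0<z\le1).
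\end{equation}
By \eqref{eq:pi}, $U(z)z^{-\nu_1}e^{-\ga/z}$ equals $u_{\nu_1}$ times the average of $\pi_c$ over a Poisson variable $c$ of mean $\ga/z$. By Lemma~\ref{lem:pi}, this is nondecreasing in $z$. Comparing with $z=1$, we get
\begin{equation}\label{eq:U2}
 U(z)\ge n^{-C}z^{\nu_1}e^{\ga/z}\qquad(z\ge1).
\end{equation}

The sequence $u_a$ is log-concave by Theorem~\ref{thm:LPP}. So for each $a$ there is $z>0$ for which $u_az^a$ is a largest term of $U(z)$. Put $z_0=\min(z,1/z)$. Then \eqref{eq:U1} or \eqref{eq:U2} gives
\[
 u_a\ge\frac{U(z)z^{-a}}{n+1}\ge n^{-C}e^{\ga z_0}z_0^{-m}\ge n^{-C}\,\frac{\ga^m}{m!}.
\]

Finally, $n^{-C}e^\ga\le U(1)\le n^C\max_{m\le\nu_1/2}\ga^m/m!$. For $m\le\ga$ we have $\ga^m/m!\le e^{\ga-(\ga-m)^2/(2\ga)}$. The lower bound on $\nu_1$ follows.
\end{proof}

\subsection{The shift of the characters}

On the pairs $(\tau,\nu)$, where $\nu\vdash n$ and $\nu/\tau$ is a horizontal strip of size $a$, consider the weights
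\[
 Q_{n,a}(\tau,\nu):=a!\,f^\tau f^\nu/n! .
\]
By the Pieri rule, they form a probability measure. Under it, $\tau$ is Plancherel distributed and $\nu$ has law $w_a\Pl$.

Suppose that $a\le\ga+n^{1/4}$. For $0\le i<a$, the ratio $(a-i)^2/(n-i)$ is at most $1+Cn^{-1/4}$, and it is at most $1$ once $i\ge n^{1/4}+1$. So by \eqref{eq:W} and \eqref{eq:orth},
\begin{equation}\label{eq:L2}
 \E w_a^2=\sum_{|\rho|\le a}\frac{(a)_{|\rho|}^2}{z_\rho\,(n)_{|\rho|}}\le\sum_{s\le a}\frac{(a)_s^2}{(n)_s}\le C\ga .
\end{equation}

\begin{lemma}\label{lem:shift}
Let $a\le\ga+n^{1/4}$. Under $Q_{n,a}$, the expectations of $\Theta(\tau)$ and $\Theta(\nu)$ are at most $n$. With probability at least $1-e^{-B/2}$, both diagrams are tame and
\[
 x_k(\nu)=x_k(\tau)+\al^k+O(n^{-1/20})\qquad(2\le k\le K).
\]
\end{lemma}

\begin{proof}
The assertions about $\Theta$ and tameness follow from \eqref{eq:L2} and Cauchy--Schwarz. Put $D=\Sigma_k(\nu)-\Sigma_k(\tau)-(a)_k$ and $q=2K$. We shall prove that, under $Q_{n,a}$,
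\begin{equation}\label{eq:moment}
 \E(D/\ga^k)^q\le n^{-q/10}.
\end{equation}
Then $|D|\le\ga^kn^{-1/20}$ with probability at least $1-n^{-K/10}$. This suffices, since Lemma~\ref{lem:xk} gives $\Sigma_k(\tau)/\ga^k=x_k(\tau)+O(K^2/\ga)$ for tame $\tau$, and $(a)_k/\ga^k=\al^k+O(K^2/\ga)$.

Let $A=\{1,\dots,a\}$. Let $X$ be the sum of the cycles $(v_1\cdots v_k)$ over all sequences of distinct points meeting both $A$ and its complement. The $\S_a$-invariants in the representation $\nu$ form an $\S_{n-a}$-module containing each admissible $\tau$ once, and $X$ acts on that component as $D$. Taking traces in the regular representation shows that $\E D^q$ is the coefficient of the identity in $X^q\sum_{g\in\S_a}g$. Thus $\E D^q$ counts the arrays $(v_{ij})$, $1\le i\le q$, $j\in\bbz_k$, whose rows are such sequences and whose $q$ cycles have their product in $\S_a$.

Call the points occurring in an array {\em sites}, and place a particle on each site. At time $i$, the {\em move} $(i,j)$ carries the particle at $v_{ij}$ to $v_{i,j+1}$. A site in $A$ occurs at least once, and its particle moves at least once. A site outside $A$ occurs at least twice and its particle moves at least twice, since the particle has to return. Call a site or a particle {\em ordinary} if equality holds in its bound. Suppose that there are $n_1$ sites in $A$ and $n_2$ outside, and put $d=qk-n_1-2n_2$. The sites which are not ordinary occupy at most $3d$ positions of the array. The particles which are not ordinary make at most $3d$ moves. Call a move ordinary if its particle and both of its end sites are ordinary. All but at most $9d$ moves are ordinary.

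Consider an ordinary move $(i,j)$. If its particle starts in $A$, this is its only move. Both end sites then lie in $A$, and each occurs once. Otherwise the particle goes from a site to another one and back. Both end sites then occur twice, so both lie outside $A$. Moreover, if $(i',j')$ is the other occurrence of $v_{ij}$, then $(i',j'-1)$ is the other occurrence of $v_{i,j+1}$. In particular, a move into or out of $A$ is never ordinary. Every row has at least two such moves, so $9d\ge2q$.

The {\em pattern} of an array records which entries are equal and which lie in $A$. Label each position by whether its entry lies in $A$, and by the next position with the same entry, in a fixed cyclic order of the positions. There are $2qk$ possible labels, and the labels determine the pattern. For an ordinary move $(i,j)$, the label of $(i,j)$ determines that of $(i,j+1)$. So the pattern is determined by the end positions of the moves which are not ordinary, together with their labels. Hence there are at most $(2q^2k^2)^{9d}$ patterns with a given $d$. Each comes from at most $a^{n_1}n^{n_2}\le2\ga^{qk-d}$ arrays. Therefore
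\[
 \E(D/\ga^k)^q\le2\sum_{d\ge2q/9}(CK^{36}/\ga)^d\le n^{-q/10},
\]
which is \eqref{eq:moment}.
\end{proof}

\section{The asymptotics of a general higher Lie character}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L=\lceil2n^\delta\rceil$. This value is admissible for all sizes between $n-3\ga$ and $n$. Let $\la^\circ=(2^b)\cup\mu$. By the Pieri rule, $\langle\psi^\la,\chi^\nu\rangle=\sum_\tau\langle\psi^{\la^\circ},\chi^\tau\rangle$, where $\nu/\tau$ runs over horizontal strips of size $a$. If $a>\nu_1$, both sides of the asserted formula vanish. So assume that $a\le\nu_1\le3\ga$. Then $\la^\circ\vdash n-a$ is subcritical, and
\begin{equation}\label{eq:pieri}
 W_\la(\nu)=w_a(\nu)\sum_\tau P_{\nu,a}(\tau)\,W_{\la^\circ}(\tau),
 \qquad P_{\nu,a}(\tau):=\frac{f^\tau}{f^{\nu/(a)}} .
\end{equation}
Here $P_{\nu,a}$ is a probability measure.

The diagram $\tau$ can be obtained either by removing a horizontal strip of size $a$ from $\nu$, or by adding one of size $c=\nu_1-a$ to $\nu^-$. We use the shorter strip. From the definitions,
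\[
 \Pl(\nu)P_{\nu,a}(\tau)=\frac{Q_{n,a}(\tau,\nu)}{w_a(\nu)}
 =\frac{(n)_{\nu_1}}{n^{\nu_1}}\cdot\frac{Q_{n-a,c}(\nu^-,\tau)}{u_{\nu_1}^2\,\pi_c}.
\]
If $\nu$ satisfies the bounds of Theorem~\ref{thm:skew}, it follows that
\begin{equation}\label{eq:transfer}
 \Pl(\nu)P_{\nu,a}(\tau)\le
 \begin{cases}
 n^C\,Q_{n,a}(\tau,\nu),&a\le\nu_1/2,\\
 n^C\,Q_{n-a,c}(\nu^-,\tau),&a\ge\lfloor\nu_1/2\rfloor .
 \end{cases}
\end{equation}
In both cases the strip has at most $\ga+n^{1/4}/2+1$ cells, so Lemma~\ref{lem:shift} applies to the measure on the right.

Sum \eqref{eq:transfer} over the exceptional pairs of that lemma and over $a$ and $c$. Also sum it against $\Theta(\tau)$ over all pairs. Markov's inequality and the Borel--Cantelli lemma then show that the following holds for Plancherel-typical $\nu$, all large $n$ and all $a\le\nu_1$. First, $\sum_\tau P_{\nu,a}(\tau)\Theta(\tau)\le n^C$. Second, outside a set of $P_{\nu,a}$-measure at most $e^{-B/3}$, the diagram $\tau$ is tame and, for $2\le k\le K$,
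\begin{align*}
 x_k(\tau)&=x_k(\nu)-\al^k+O(n^{-1/20})&&\text{if }a\le\nu_1/2,\\
 x_k(\tau)&=x_k(\nu^-)+(2-\al)^k+O(n^{-1/20})&&\text{if }a\ge\lfloor\nu_1/2\rfloor .
\end{align*}
Here we used $\nu_1/\ga=2+O(n^{-1/5})$. Call such $\tau$ {\em good}. For $a=\lfloor\nu_1/2\rfloor$ both relations hold, so $x_k(\nu^-)=x_k(\nu)-2+O(n^{-1/20})$. Put $y=x(\nu)-\Delta(\al)$. We conclude that, for every $a\le\nu_1$ and every good $\tau$,
\[
 x_k(\tau)=y_k+O(n^{-1/20})\qquad(2\le k\le K).
\]

Apply Theorem~\ref{thm:sub} to $\la^\circ$ and a good $\tau$. The parameters of $\la^\circ$ are $0$ and $2b/(n-a)=\be+O(1/\ga)$. By Lemma~\ref{lem:xk}, the derivatives of $\ln\phi_k$ in $y_k$ and $\be$ are $O(K^2)$ for $k\le K$. Since $\nu$ is eventually tame and $|\Delta_k(\al)|\le3$, estimate \eqref{eq:high} also holds for $\Phi(0,\be;y)$. Hence
\[
 W_{\la^\circ}(\tau)=\Phi(0,\be;y)\bigl(1+O(n^{-1/25})\bigr)\qquad\text{for good }\tau.
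\]

At most $n^D$ permutations move at most $D$ points. So Lemma~\ref{lem:tail} with $D=L^3$ gives $W_{\la^\circ}(\tau)\le n^{L^3}+\Theta(\tau)e^{-L^2/5}$ for every $\tau$. The diagrams which are not good therefore contribute at most
\[
 n^{L^3}e^{-B/3}+n^Ce^{-L^2/5}\le e^{-L^2/6}
\]
to the sum in \eqref{eq:pieri}. On the other hand, when the first argument of $\Phi$ is $0$, completing the square in \eqref{eq:phi} gives $\ln\phi_k\ge-\be^k/2-1/(2k)$. Thus $\Phi(0,\be;y)\ge e^{-L}/n$, and the main formula follows.

For (a), apply the main formula and Theorem~\ref{thm:sub} to the hook $(n-a,1^a)$, and note that $\Phi(0,0;y)=1$. Parts (b) and (c) were proved in Theorem~\ref{thm:skew}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phases}]
Part (a) follows from Theorems~\ref{thm:sub} and~\ref{thm:limits}(a). Indeed, $\E x_k^2\le k$, so $\E|\ln\phi_k|$ decays geometrically in $k$, uniformly in $n$.

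In (b), the same bound shows that $\ln\Phi(0,\be;x(\nu)-\Delta(\al))$ is bounded in probability. By Theorem~\ref{thm:skew} and Stirling's formula,
\[
 \ln w_a(\nu)=-I(\al)\ga-(\nu_1-2\ga)\ln(2-\al)+O(\ln n),
\]
with a constant depending on $\al_0$. Now apply Theorems~\ref{thm:main} and~\ref{thm:limits}(b). In (c), eventually $a>\nu_1$.
\end{proof}

\section{The criterion for tending to be regular}\label{sec:criterion}

For $k\ge2$, the formula for induced characters shows that $\Sigma_k(\nu^{(n)})$ is a martingale with mean $0$. In particular, $\Sigma_2/2$ is the sum of the contents of the cells. The content added to $\nu^{(n)}$ has conditional mean $0$ and conditional variance $n$; see Kerov~\cite{Kerov2}. Fulman~\cite{Fulman} used this martingale to study the central limit theorem for $x_2$. Put
\[
 X_j:=\max_{2^j\le n<2^{j+1}}\ \max_{2\le k\le2^{j/2}}100^{-k}\,|x_k(\nu^{(n)})| .
\]

\begin{lemma}\label{lem:X}
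For $y\ge1$, we have $\Prob(X_j>y)\le e^{-y^2}+C2^{-j}$.
\end{lemma}

\begin{proof}
Written in terms of the contents $c$ of the cells, Frobenius' formula \cite[Ex.~I.7.7]{Macdonald} says that $\Sigma_k(\nu)$ is the coefficient of $z^{-1}$ in the expansion at infinity of
\[
 -\frac{(z)_k}k\prod_{\text{cells of }\nu}\Bigl(1-\frac k{(z-c)(z-c-k+1)}\Bigr).
\]
Let $N=2^{j+1}$. Stop the process when a row or a column first becomes longer than $3\sqrt N$. By \eqref{eq:row} and transposition, this happens by time $N$ with probability $O(1/N)$. For the stopped process, each factor of the product is within $k/(36N)$ of $1$ on the circle $|z|=10\sqrt N$. So up to time $N$ the increments of $\Sigma_k$ are at most $(30\sqrt N)^k/\sqrt N$ in absolute value. If $n\ge N/2$ and $|x_k|>100^ky$, then $|\Sigma_k|>2^ky(30\sqrt N)^k$. By the maximal form of Azuma's inequality, the stopped martingale reaches this level by time $N$ with probability at most $2\exp(-4^ky^2/2)$. Now sum over $k\ge2$.
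\end{proof}

\begin{lemma}\label{lem:nec}
If $\psi^{\la^{(n)}}$ tends to be regular, then $T_j\to0$.
\end{lemma}

\begin{proof}
Write $W=W_{\la^{(n)}}$. Since $W=0$ when $a>\nu_1$, eventually $a\le3\ga$. Then $m_i(\la)=O(\ga^i)$ for all $i$. So for fixed $s$, the group $Z_\la$ has $O(\ga^s)$ elements moving $s$ points. By \eqref{eq:W} and \eqref{eq:orth}, for each fixed $\rho$,
\[
 \E\,Wx_\rho=z_\rho\,\ga^{-|\rho|}\sum_{g\in Z_\la\text{ of reduced type }\rho}\zeta(g)=O(1).
\]
By Lemma~\ref{lem:rec} with $t=0$, the function $x_2^4$ is a combination, with bounded coefficients, of the $x_\rho$ with $|\rho|\le8$. Hence $\E(W+1)x_2^4=O(1)$. The same lemma gives
\begin{align*}
 \E(W-1)x_2^2&=\E\,Wx_{(2,2)}+o(1)
 =\frac8{n^2}\Bigl(3\binom a4-b\binom a2+3\binom b2-m_4(\la)\Bigr)+o(1)\\
 &=(\al^2-\be)^2+2\be^2+o(1).
\end{align*}
We have $W\ge0$, $\E W=1$ and $W\to1$ almost surely, so $\E|W-1|\to0$ by Scheff\'e's lemma. By Cauchy--Schwarz, $|\E(W-1)x_2^2|^2\le\E|W-1|\cdot\E(W+1)x_2^4\to0$. Thus $\al,\be\to0$.
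\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Condition \eqref{eq:test} also implies $T_j\to0$, so we may assume this in both directions. For $2^j\le n<2^{j+1}$ we have $\al^2+\be/2\le T_j$. Hence $|c_k|,\be^{k/2}\le(2T_j)^{k/2}$. Theorem~\ref{thm:sub} gives, almost surely,
\begin{equation}\label{eq:lnW}
 \ln W_{\la^{(n)}}(\nu^{(n)})=\frac{\be^2x_2^2+2(\al^2-\be)x_2}{4(1+\be^2)}+O\bigl(T_j^{1/2}(1+T_j^2X_j^2)\bigr)+o(1).
\end{equation}
If \eqref{eq:test} holds, then $T_jX_j\to0$ almost surely, by Lemma~\ref{lem:X} and the Borel--Cantelli lemma. So the right side of \eqref{eq:lnW} tends to $0$.

Suppose that the series \eqref{eq:test} diverges for some $\ve$. There is a set $\mathcal I$ of indices, all of the same parity, with
\[
 \sum_{j\in\mathcal I}e^{-\ve/T_j^2}=\infty,\qquad\sum_{j\in\mathcal I}e^{-2\ve/T_j^2}<\infty .
\]
To construct it, take a union of disjoint finite blocks, where the terms $e^{-\ve/T_j^2}$ in the $i$th block are at most $2^{-i}$ and have sum between $1$ and $2$. By Lemma~\ref{lem:X}, $T_jX_j$ is almost surely bounded on $\mathcal I$. So the error in \eqref{eq:lnW} tends to $0$ along $\mathcal I$.

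For $j\in\mathcal I$ choose $n_j$ attaining $T_j$. Choose $\eta_j=\pm1$ with $\eta_j(\al^2-\be)\ge0$ at $n=n_j$, and put $v_j=\binom{n_j}2$. Theorem~\ref{thm:Strassen} applies to the contents, starting with the second cell. Indeed, the conditional variances up to time $n$ add up to $\binom n2$, and by \eqref{eq:row} all cells addable to $\nu^{(n)}$ eventually have content $O(\sqrt n)$. Thus
\[
 x_2(\nu^{(n_j)})=2\mathsf B(v_j)/n_j+o(1)\qquad\text{almost surely}.
\]

The intervals $(v_j/4,v_j)$, $j\in\mathcal I$, are disjoint. So the events
\[
 \mathcal A_j:=\bigl\{\eta_j\bigl(\mathsf B(v_j)-\mathsf B(v_j/4)\bigr)\ge\sqrt{\ve v_j}/T_j\bigr\}
\]
are independent. For large $j$ we have $\Prob(\mathcal A_j)\ge e^{-\ve/T_j^2}$, so almost surely infinitely many of them occur. Within any finite subset of $\mathcal I$, the event that $\mathcal A_j$ is the last one to occur is independent of $\mathsf B(v_j/4)$. Given that event, $\eta_j\mathsf B(v_j/4)\ge0$ with probability $1/2$. It follows that, with probability at least $1/2$, we have $\eta_j\mathsf B(v_j)\ge\sqrt{\ve v_j}/T_j$ for infinitely many $j\in\mathcal I$.

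For large such $j$, we have $\eta_jx_2(\nu^{(n_j)})\ge\sqrt\ve/T_j$. The numerator in \eqref{eq:lnW} is then at least
\[
 \ve(\be/T_j)^2+2\sqrt\ve\,|\al^2-\be|/T_j .
\]
This is bounded away from $0$, because $|\al^2-\be|+3\be/2\ge T_j$. Hence $\psi^{\la^{(n)}}$ does not tend to be regular.
\end{proof}

\section{Variations}\label{sec:var}

\subsection{Virtual permutations}

For the coupling given by a Haar-random virtual permutation, the following statement is \cite[Conjecture 8.2]{ART}.

\begin{corollary}\label{cor:virtual}
Let $g_n$ be uniformly distributed in $\S_n$ for each $n$, with an arbitrary joint distribution, and let $\la^{(n)}$ be the cycle type of $g_n$. Then almost surely $\psi^{\la^{(n)}}$ tends to be regular.
\end{corollary}

\begin{proof}
The probability that $g_n$ has at least $l$ cycles of a given length is at most $1/l!$. So almost surely $a,b\le\ln n$ for all large $n$, and \eqref{eq:test} holds.
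\end{proof}

\subsection{Conjugacy characters}

The character of the action of $\S_n$ on a conjugacy class is obtained by replacing $\zeta$ with the trivial character. On $Z_\mu$ our estimates used only $|\zeta|=1$. On $\S_b[\bbz_2]$ the replacement changes $h_b[e_2]$ to $h_b[h_2]$, and hence $\epsilon_k$ to $-\epsilon_k$. In Section~\ref{sec:criterion} it changes $\al^2-\be$ to $\al^2+\be$. None of the bounds is affected. Therefore Theorem~\ref{thm:main} and Corollary~\ref{cor:phases} hold for conjugacy characters with $c_k=\al^k+\epsilon_k\be^{k/2}$, and Theorem~\ref{thm:criterion} holds for them as stated.

\section{Further questions}\label{sec:questions}

\subsection{Classes close to involutions}

Theorem~\ref{thm:criterion} shows that the characters excluded from Theorem~\ref{thm:main} do not tend to be regular, but we have no formula for their multiplicities.

\begin{problem}
What is the supremum of the $\delta$ for which the main formula of Theorem~\ref{thm:main} holds with relative error $o(1)$? What interpolates between that formula and the parity condition of Remark~\ref{rem:inv}?
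\end{problem}

\subsection{The critical point}

At $\al=1$ we proved only that $\ln w_a(\nu)=O(\ln n)$. In the spherical Sherrington--Kirkpatrick model, the critical fluctuations are Gaussian with logarithmic variance~\cite{Landon}.

\begin{problem}
For $a=\lfloor\sqrt n\rfloor$, is $\ln w_a(\nu)$ asymptotically normal, with variance of order $\ln n$?
\end{problem}

\end{document}
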